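\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EQ}{\textsf{EQSMT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}

\title{Deciding the Boolean Closure of \EQ\\ With an Application to Erd\H{o}s--Szekeres Statements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\EQ\ is an $\exists^*\forall^*$ fragment of many-sorted second order logic. Madhusudan, Mathur, Saha and Viswanathan proved its satisfiability problem decidable modulo background theories. We show that, modulo any combination of Presburger arithmetic, linear real arithmetic and real closed fields, one can compute the set of \emph{all} finite foreground sizes at which an \EQ\ sentence holds. Validity, entailment and satisfiability of arbitrary Boolean combinations are therefore decidable over finite foregrounds. We characterize the complete theories for which this holds. One further quantifier block makes the problem undecidable, and arbitrary infinite foregrounds make it depend on the generalized continuum hypothesis. A special case of the result decides Erd\H{o}s--Szekeres statements for semialgebraic predicates in every dimension, which answers a question of Bukh and Matou\v{s}ek.
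\end{abstract}

\section{Introduction}

A synthesis problem asks for an object that meets a specification on all inputs, and so has the shape $\exists^*\forall^*$. The logic \EQ~\cite{MMSV} was designed for such problems. It has an uninterpreted \emph{foreground} sort, whose elements are the parts of the object, and several \emph{background} sorts, each with its own theory. A sentence can ask for functions from tuples of foreground elements to background values. The main theorem of~\cite{MMSV} says that satisfiability is decidable whenever it is decidable for the $\exists^*\forall^*$ sentences of each background theory. The examples given there are Presburger arithmetic, linear real arithmetic and real closed fields.

That theorem rests on a small model property, and it decides whether a specification can be met at \emph{some} foreground size. It does not decide whether it can be met at \emph{every} size, or whether one sentence entails another. These questions involve negation. The introduction of~\cite{MMSV} mentions Boolean combinations, but the theorem and its proof concern single sentences, which accounts for conjunction and disjunction only.

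We handle negation by computing the \emph{spectrum} of a sentence, the set of finite foreground sizes at which it holds. Our algorithm covers all three arithmetics and their combinations, with no restriction on the number or arity of the function variables. Without background theories this is the problem that Ramsey solved in 1930~\cite{Ramsey}.

The difficulty is to recognize that a family of constraints has solutions of every finite size. We prove that this always has a finite certificate, which reduces the question to one about powers of two. Taking logarithms then leads from polynomial constraints to linear ones, and a second round leads from linear constraints to pure order.

\subsection*{Main features of the result}

\noindent{\bf Arbitrary theories:} For complete background theories, the Boolean closure is decidable exactly when one problem is decidable for each theory separately (Theorem~\ref{thm:general}). Decidability of the theories themselves is not enough (Theorem~\ref{thm:theory}).

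\medskip
\noindent{\bf Limits:} A block of existential background variables in front of a Boolean combination gives undecidability over each of the three arithmetics (Theorem~\ref{thm:block}). If the foreground may have any cardinality, the satisfiability of one fixed Boolean combination is independent of ZFC (Theorem~\ref{thm:gch}).

\medskip
\noindent{\bf Applications:} Bukh and Matou\v{s}ek~\cite{BM} asked whether Erd\H{o}s--Szekeres statements about points in $\R^d$ are decidable, and proved this for $d=1$. We obtain all $d$ (Corollary~\ref{cor:es}). We also decide \EQ\ satisfiability when the foreground is an infinite dense order (Corollary~\ref{cor:dlo}).

\section{Motivating negation for synthesis applications}\label{sec:example}

Suppose each process in a network must be given a delay. The delays have a common bound, and of any two delays, one must be at least the square of the other. With the processes as the foreground sort $\sigma_0$, this is the \EQ\ sentence
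\begin{align*}
(\exists b:\R)(\exists F:\sigma_0,\R)(\forall y,y':\sigma_0)\;\; & 2\le F(y)\le b\\
&\land\big(y=y'\lor F(y)^2\le F(y')\lor F(y')^2\le F(y)\big).
\end{align*}
It is satisfiable for a trivial reason: take one process. It stays satisfiable if we add $b\le 2^{1024}$. Yet the first version can be met in every finite network, and the second only in networks of at most $11$ processes. The spectrum tells them apart.

To see that the first version holds at every size, order the processes and try $F(i)=2^{z_i}$. The main constraint becomes $2z_i\le z_j$ for $i<j$. Trying $z_i=2^{w_i}$ turns it into $w_i<w_j$. We shall prove that two such passages to exponents always suffice, once suitable auxiliary variables are added.

\section{The \EQ\ Fragment and its Boolean Closure}

\subsection*{The logic}

We follow~\cite{MMSV}. A \emph{pure} signature has a foreground sort $\sigma_0$ and background sorts $\sigma_1,\dots,\sigma_k$, one of which is the sort of Booleans. Each function or relation symbol involves a single background sort. An \EQ\ sentence has the form
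\[
(\exists\mathbf x)(\exists\mathbf R)(\exists\mathbf F)(\forall\mathbf y)(\forall\mathbf R')(\forall\mathbf G)\;\psi,
\]
with $\psi$ quantifier free. The relation variables $\mathbf R$ and the function variables $\mathbf F$ take only foreground arguments, and $\mathbf F$ take background values. The first-order variables $\mathbf x,\mathbf y$, relation variables $\mathbf R'$ and function variables $\mathbf G$ may have any types. Each sort $\sigma_i$ with $i\ge1$ is interpreted as a model of a first-order theory $T_i$. Unless we say otherwise, the $T_i$ are complete and consistent, as in the synthesis applications of~\cite{MMSV}.

\paragraph{The problem.} The spectrum $\Sp(\phi)$ is the set of integers $n\ge1$ such that $\phi$ has a model with $n$ foreground elements. \emph{Computing} a finite or cofinite spectrum means saying which of the two it is and listing the set or its complement. We call $\phi$ \emph{finitely satisfiable} if $\Sp(\phi)\neq\emptyset$. The background sorts may of course be infinite.

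\subsection*{Systems of constraints}

Write $[r]=\{1,\dots,r\}$. A \emph{system} $\theta$ of depth $m$ has a finite tuple of variables $x_S$ for each $S\subseteq\N$ with $|S|\le m$. The length of $x_S$ depends only on its \emph{level} $|S|$. The system is given by formulas $\theta_0,\dots,\theta_m$, where the free variables of $\theta_r$ are among $(x_S)_{S\subseteq[r]}$. For $|S|=r$, let $\theta_S$ be $\theta_r$ renamed along the increasing bijection $[r]\to S$.

A \emph{solution on} $I\subseteq\N$ is an assignment that satisfies $\theta_S$ for all $S\subseteq I$ with $|S|\le m$. The system is \emph{unbounded} if it has a solution on $[n]$ for every $n$. This depends only on the theory of the structure in which we solve it. The \emph{unboundedness problem} of a theory asks whether a given system of universal formulas is unbounded. At depth $0$, this is satisfiability of $\exists^*\forall^*$ sentences.

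\section{The Decision Procedure for the Boolean Closure}

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose each $T_i$ is Presburger arithmetic, linear real arithmetic, the theory of real closed fields, the theory of an infinite set, or the theory of a finite structure in a finite signature. Then the spectrum of any Boolean combination of \EQ\ sentences is finite or cofinite, and can be computed. In particular, satisfiability, validity and entailment over finite foregrounds are decidable.
\end{theorem}

By the small model property, an \EQ\ sentence is satisfiable iff its spectrum is nonempty. For these theories, Theorem~\ref{thm:main} thus contains the main theorem of~\cite{MMSV}. For other theories we have an exact criterion.

\begin{theorem}\label{thm:general}
For complete theories $T_1,\dots,T_k$, the following are equivalent.
\begin{enumerate}
\item[(a)] Spectra of Boolean combinations of \EQ\ sentences can be computed.
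\item[(b)] Finite satisfiability of such combinations is decidable.
\item[(c)] Each $T_i$ has a decidable unboundedness problem.
\end{enumerate}
\end{theorem}

There are four steps. Step~1 proves Theorem~\ref{thm:general}. Step~2 proves an amalgamation lemma for ultrapowers of the reals, which is the core of the argument. Step~3 uses it to show that every unbounded system over the reals has a certificate. Step~4 applies this twice and assembles the algorithm. The ultrapowers appear only in the proof that the algorithm terminates.

\subsection*{Step 1: From sentences to systems over individual theories}

Let $\phi$ be an \EQ\ sentence. As in Steps~1 and~3 of~\cite{MMSV}, replace relation variables by Boolean-valued function variables, and remove the universal function variables by Ackermann's reduction. Both operations preserve truth in each structure. Regard existential background variables as nullary functions. We obtain
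\[
\phi\equiv(\exists x_1\dots x_e:\sigma_0)(\exists\mathbf F)(\forall\mathbf y:\sigma_0)(\forall\mathbf z)\,\psi,
\]
where $\mathbf z$ are background variables, all foreground terms are variables, and we may assume $e\ge1$. Deleting foreground elements other than the witnesses $x_1,\dots,x_e$ preserves truth. Hence
\begin{equation}\label{eq:down}
n\in\Sp(\phi)\text{ and }e\le n'\le n\quad\Longrightarrow\quad n'\in\Sp(\phi).
\end{equation}

Fix a finite set $X$ disjoint from $\N$, and values in $X$ for $x_1,\dots,x_e$. An interpretation of $\mathbf F$ on $X\cup I$ amounts to a family $(a_S)_{S\subseteq I}$, where $a_S$ lists the values $F(t)$ for the tuples $t$ over $X\cup S$ that mention every element of $S$. Let $m$ bound $|\mathbf y|$ and the arities of $\mathbf F$. Define $\theta_r$ to be the conjunction of $(\forall\mathbf z)\psi$ over all maps $\mathbf y\to X\cup[r]$ whose image contains $[r]$. In each conjunct we evaluate the foreground equalities and replace each $F(t)$ by its variable. The solutions of the many-sorted system $\theta$ on $I$ are exactly the witnesses $\mathbf F$ on $X\cup I$.

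Every atom of $\theta_r$ now involves a single sort. Put the matrix in conjunctive normal form and write each clause as $\bigvee_i\chi^i$, with $\chi^i$ over $\sigma_i$. Different $\chi^i$ share no variables, so $\forall\mathbf z\bigvee_i\chi^i$ is equivalent to $\bigvee_i\forall\mathbf z\,\chi^i$. This is the decomposition used in Step~4 of~\cite{MMSV}. Distributing gives
\[
\theta_r\equiv\bigvee_\alpha\;\bigwedge_{i=1}^k\theta^i_{r,\alpha},\qquad\text{with $\theta^i_{r,\alpha}$ universal over $\sigma_i$.}
\]

\begin{lemma}\label{lem:split}
The system $\theta$ is unbounded iff there are $\alpha_0,\dots,\alpha_m$ such that, for every $i$, the system $(\theta^i_{r,\alpha_r})_{r\le m}$ is unbounded over $T_i$.
\end{lemma}
\begin{proof}
Given a large solution, colour each $S$ by a true disjunct of $\theta_S$. Ramsey's theorem gives a large subset on which the colour depends only on $|S|$. One of the finitely many colour sequences occurs for arbitrarily large subsets. Conversely, solutions for different sorts use disjoint variables and can be combined.
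\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $|X|=n$ and $I=\emptyset$ above. This expresses the truth of $\phi$ at size $n$ as a positive Boolean combination of single-sorted $\exists^*\forall^*$ sentences. By completeness, it does not depend on the choice of background models. So $\Sp$ commutes with Boolean operations, and it suffices to compute $\Sp(\phi)$ for one sentence.

Assume (c). Membership in $\Sp(\phi)$ is then decidable. The spectrum is infinite iff $\theta$ is unbounded for one of the finitely many choices with $X=\{x_1,\dots,x_e\}$, and Lemma~\ref{lem:split} decides this. By~\eqref{eq:down}, an infinite spectrum contains every $n\ge e$, and a finite one lies below its first gap $n\ge e$. In both cases finitely many membership tests determine it. This proves (a), which implies (b).

Assume (b), and let $\theta$ be a system of universal formulas over $T_i$. An \EQ\ sentence can assert that there are a strict linear order $\prec$ on the foreground, and a function of arity $r$ for each variable of level $r$, such that $\theta_r$ holds on all $y_1\prec\dots\prec y_r$ for each $r$. The system is unbounded iff the negation of this sentence is not finitely satisfiable. This proves (c).
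\end{proof}

\subsection*{Step 2: Amalgamation over the powers of two}

Let $L$ be either $L_{\rm lin}=\{0,1,+,-,<\}$ or $L_{\rm fld}=L_{\rm lin}\cup\{\cdot\}$. In both languages the theory of $\R$ is decidable, eliminates quantifiers and is o-minimal. We use three standard consequences of o-minimality~\cite{PS}.
\begin{itemize}
\item The type over $E$ of an element outside the definable closure $\dcl(E)$ is determined by its cut in $\dcl(E)$.
\item Definable closure has the exchange property.
\item An $E$-definable unary function is constant, or continuous and strictly monotone, on each of the intervals cut out by finitely many points of $\dcl(E)$.
\end{itemize}

Let $M_\emptyset$ be an $\aleph_1$-saturated elementary extension of the real ordered field with predicates for $\Z$ and for $P=2^{\Z}$. For $c\ne0$, let $\lambda(c)$ be the element of $P$ with $\lambda(c)\le|c|<2\lambda(c)$.

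Fix a nonprincipal ultrafilter $U$ on $\N$. For $S=\{s_1<\dots<s_r\}$, let $U^S$ be the ultrafilter on $\N^S$ in which ``almost all'' means ``for $U$-almost all $i_{s_1}$, \dots, for $U$-almost all $i_{s_r}$'', in this order. Let $M_S$ be the ultrapower of $M_\emptyset$ by $U^S$. The following facts are standard~\cite[Sections 6.1 and 6.5]{CK}.
\begin{itemize}
\item Each $M_S$ is $\aleph_1$-saturated.
\item If $S\subseteq S'$, then $M_S\prec M_{S'}$, where we identify $M_S$ with the classes of functions that depend only on the coordinates in $S$.
\item Increasing bijections of index sets induce isomorphisms that respect these inclusions. We call the image of an element its \emph{copy}.
\item If all of $S$ precedes all of $S'$, then $M_{S\cup S'}$ is the ultrapower of $M_{S'}$ by $U^S$.
\end{itemize}
We also need
\begin{equation}\label{eq:cap}
M_S\cap M_{S'}=M_{S\cap S'}.
\end{equation}
To check this, let $f$ on $\N^S$ represent an element of $M_{S'}$, and let $s\in S\setminus S'$. Rename the indices so that $s+1$ is unused, and let $f'$ be $f$ with $i_{s+1}$ in place of $i_s$. Both represent the same element of $M_{S'}$, so $f=f'$ almost everywhere. For almost every value $\iota$ of the coordinates of $S$ before $s$, there is thus a value $h(\iota)$ of $i_s$ at which $f=f'$ for almost all later coordinates. Substituting $h(\iota)$ for $i_s$ in $f$ gives a representative on $\N^{S\setminus\{s\}}$. Repeating this proves~\eqref{eq:cap}.

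Now fix $n\ge1$. Put $M=M_{[n]}$ and $K_j=M_{[n]\setminus\{j\}}$, and write $P$ for $P^M$. Let $\mathbb U$ be a sufficiently saturated and homogeneous $L$-elementary extension of $M$. Types and $\dcl$ always refer to $L$.

\begin{lemma}[Amalgamation]\label{lem:amal}
Let $1\le\mu\le\nu\le n$. Suppose $g:P\cup K_\mu\cup\dots\cup K_\nu\to\mathbb U$ is the identity on $P$ and is $L$-elementary on each $K_j$. Then $g$ is $L$-elementary.
\end{lemma}

\begin{proof}
We use induction on $\nu-\mu$.

\medskip\noindent\emph{Base case.} Let $K=K_\mu=K_\nu$. For $0\ne c\in K$, the map $g$ fixes $\lambda(c)\in K$. So $g(c)$ has the sign of $c$ and lies within a factor $2$ of it. By quantifier elimination, we must show that $g$ preserves the signs of the following sums.
\begin{itemize}
\item For $L_{\rm fld}$, the sums $\sum c_\alpha p_\alpha$ with $c_\alpha\in K$ and $p_\alpha\in P$. Merge two terms whenever $p_\alpha/p_\beta\in K$.
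\item For $L_{\rm lin}$, the sums $c+\sum c_\alpha p_\alpha$ with $c\in K$, $c_\alpha\in\mathbb Q$ and $p_\alpha\in P$. Absorb into $c$ each term with $p_\alpha\in K$, and merge two terms whenever $p_\alpha/p_\beta\in\mathbb Q$.
\end{itemize}
These regroupings remain valid after $g$ is applied to the coefficients, since $g$ fixes $P\cap K$. Discard zero terms. An element of $P$ between two positive rationals is a standard power of two. It follows that, of any two remaining terms, one is infinitely larger in absolute value than the other. So either the sum is empty, or one term dominates it both before and after applying $g$. The sign is preserved.

\medskip\noindent\emph{Inductive step.} Let $\mu<\nu$, and put
\[
C=P\cup(K_\mu\cap K_\nu)\cup\bigcup_{\mu<j<\nu}K_j,\qquad C_\mu=C\cap K_\mu,\qquad C_\nu=C\cap K_\nu .
\]
By induction, $g$ is elementary on $C\cup K_\mu$ and on $C\cup K_\nu$. It therefore suffices to show that $\tp(K_\mu/C)\cup\tp(K_\nu/C)$ determines a complete type over $C$. Induction also gives
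\begin{equation}\label{eq:local}
\tp(K_\mu/C_\mu)\vdash\tp(K_\mu/C),\qquad \tp(K_\nu/C_\nu)\vdash\tp(K_\nu/C).
\end{equation}
Indeed, an elementary map on $K_\mu$ that fixes $C_\mu$, extended by the identity on $C$, satisfies the hypothesis of the lemma for $\mu,\dots,\nu-1$. The case of $K_\nu$ is the same.

Suppose the union of the two types is incomplete. Choose finite tuples $(u,x)$ from $K_\mu$ and $(v,y)$ from $K_\nu$, of least total length, with $\tp(ux/C)\cup\tp(vy/C)$ incomplete. Here $x$ and $y$ are single elements. Put
\[
E=\dcl(Cuv),\qquad A=\dcl(C_\mu u)\subseteq K_\mu,\qquad B=\dcl(C_\nu v)\subseteq K_\nu .
\]
By minimality and~\eqref{eq:local},
\begin{equation}\label{eq:cuts}
\tp(x/A)\vdash\tp(x/E),\qquad\tp(y/B)\vdash\tp(y/E).
\end{equation}
Minimality also gives $\tp(u/C)\vdash\tp(u/Cvy)$. So $\tp(x/E)$ cannot imply $\tp(x/Ey)$, for then $\tp(ux/C)$ would imply $\tp(ux/Cvy)$.

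It follows that $x\notin E$ and that some $w\in\dcl(Ey)$ lies in the cut of $x$ over $E$. Then $w\notin E$, and hence $y\notin E$. By exchange, $y=f(w)$ for a function $f$ definable over $u$, $v$ and a finite tuple $c$ from $C$. Since $y\notin E$, the function $f$ is continuous and strictly monotone on an $E$-definable open interval that contains $w$ and $x$. Moreover, $f(x)$ realizes $\tp(y/E)$.

By an \emph{$A$-interval} we mean an open interval with endpoints in $A$, and likewise for other sets. Since $A$ contains $\pm(P\cap K_\mu)$, some $A$-interval contains $x$. Similarly, some $B$-interval contains $y$. By~\eqref{eq:cuts} and compactness, every $E$-interval around $x$ contains an $A$-interval around $x$, and every $E$-interval around $y$ contains a $B$-interval around $y$.

The plan is as follows. Using the coordinate $\mu$, we show that the cut of $x$, and hence that of $y$, is determined by a small set. Using the coordinate $\nu$, we then realize the cut of $y$ inside $B$, which is impossible.

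Let $Q=M_{\{\mu,\dots,n\}}$ and $V=U^{[\mu-1]}$, so that $M=Q^V$. For $\mu\le j\le\nu$, expand $Q$ by a predicate for $Q_j=M_{\{\mu,\dots,n\}\setminus\{j\}}$. In $M$ this predicate defines $K_j$, so $C_\nu$ is definable in the expanded language. Call a subset of $M$ \emph{small} if it lies in $D^V$ for some countable $D\subseteq Q$. Finite sets are small, and so are finite unions of small sets.

\medskip\noindent\textbf{Claim 1.} \emph{Some small $Y\subseteq A$ meets every $A$-interval around $x$.}

Write $w=t(u,z)$, where $t$ is $L$-definable without parameters and each entry of $z$ lies in $P$ or in some $K_j$ with $\mu<j\le\nu$. Choose representing functions on $\N^{[n]}$ that witness these memberships, and represent $u$ by functions independent of $i_\mu$. For $h:\N^{[\mu-1]}\to\N$, obtain $z^h$ from $z$ by substituting $h(i_1,\dots,i_{\mu-1})$ for $i_\mu$. Each entry of $z^h$ lies in $K_\mu$, and still lies in $P$ or in its $K_j$. So it lies in $C_\mu$.

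Let $Y\subseteq A$ be the set of all $t(u,z^h)$. The component in $Q$ of $t(u,z^h)$ at $\iota\in\N^{[\mu-1]}$ depends only on $(\iota,h(\iota))$. There are countably many such pairs, so $Y$ is small.

Let $(e,e')$ be an $A$-interval around $x$. Then $e<w<e'$, and $e,e'$ have representatives independent of $i_\mu$. For almost every $\iota$, some value $h(\iota)$ of $i_\mu$ makes both inequalities hold for almost all later coordinates. For this $h$ we have $e<t(u,z^h)<e'$. This proves Claim~1.

\medskip
By the L\"owenheim--Skolem theorem, choose a countable $D\prec Q$, in the expanded language, such that $D^*=D^V$ contains $Y$ and $c,u,v,x,y$. By \L o\'s's theorem, $D^*\prec M$ in the expanded language.

\medskip\noindent\textbf{Claim 2.} \emph{Every $B$-interval around $y$ contains a $(B\cap D^*)$-interval around $y$.}

First consider an $A$-interval around $x$. Let $e$ be an endpoint nearest to $x$, and let $\delta=|x-e|$. The points $e+j\lambda(\delta)/4$ with $-8\le j\le8$ lie in $A$. Two consecutive ones enclose $x$, so Claim~1 gives $\zeta\in Y$ with $0<|x-\zeta|<\delta/4$. Put $\rho=2\lambda(x-\zeta)$, which lies in $P\cap K_\mu\cap D^*$. Then $(\zeta-\rho,\zeta+\rho)$ is an $(A\cap D^*)$-interval around $x$. Its closure is within distance $3|x-\zeta|<\delta$ of $x$, so it lies inside the given interval.

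Now let $I$ be a $B$-interval around $y$. There is an $E$-interval around $w$, and so around $x$, that $f$ maps into $I$ continuously and strictly monotonically. By the preceding paragraph, it contains the closure of an $(A\cap D^*)$-interval $J$ around $x$. As $w\in J$, the image $f(J)\subseteq I$ is an $(E\cap D^*)$-interval around $y$.

The interval $f(J)$ contains a $B$-interval around $y$. Its endpoints have the form $t_1(v,c')$ and $t_2(v,c')$, with $t_1,t_2$ definable without parameters and $c'$ a tuple from $C_\nu$. The existence of such a $c'$ is a first-order statement in the expanded language, with parameters in $D^*$. So $c'$ can be chosen in $D^*$. This proves Claim~2.

\medskip\noindent\textbf{Claim 3.} \emph{There is an $(L\cup\{P\})$-elementary map $\pi:D^*\to K_\nu$ that fixes $D^*\cap K_\nu$ and sends $D^*\cap K_j$ into $K_j$ for $\mu\le j<\nu$.}

Let $G=M_{\{\nu+1,\dots,n\}}$, $H=M_{\{\nu,\dots,n\}}$ and $W=U^{\{\mu,\dots,\nu-1\}}$. Then $G\prec H$, $Q=H^W$ and $Q_\nu=G^W$. For each element of $D$, choose a representing function with values in $H$. For each $Q_j$ that contains the element, also choose a representative that witnesses this. It takes values in $G$ if $j=\nu$, and is independent of $i_j$ otherwise.

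Together these functions take countably many values. Since $G$ is $\aleph_1$-saturated, there is an $(L\cup\{P\})$-elementary map of these values into $G$ that fixes those already in $G$. Compose the representatives with this map. By \L o\'s's theorem, the result is a well-defined $(L\cup\{P\})$-elementary map $D\to Q_\nu$. It fixes $D\cap Q_\nu$ and sends $D\cap Q_j$ into $Q_j$. Its ultrapower by $V$ is the map $\pi$. This proves Claim~3.

\medskip
The element $f(x)\in D^*$ is $L$-definable over $c,u,v,x$. The map $\pi$ fixes $v$ and sends $c,u,x$ into $C_\nu$. Hence $y'=\pi(f(x))$ lies in $B$. Now $f(x)$ lies in every $(B\cap D^*)$-interval around $y$, and $\pi$ fixes the endpoints, so $y'$ lies in each of them too. By Claim~2, $y'$ lies in every $B$-interval around $y$. But $y'\in B$ and $y\notin B$, so $y'$ is an endpoint of one such interval. This is a contradiction.
\end{proof}

\subsection*{Step 3: Eliminating real variables}

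Call a family $(b_S)$ \emph{coherent} if each $b_S$ lies in $M_S$ and is the copy of $b_{[|S|]}$.

\begin{lemma}\label{lem:coherent}
An unbounded system over $\R$ has a coherent solution. So does an unbounded system over $\Z$, with values in the predicate $\Z$.
\end{lemma}
\begin{proof}
By saturation there is a solution $(a_S)$ on $\N$ in $M_\emptyset$. Let $b_{[r]}$ be the class of the function $(i_1,\dots,i_r)\mapsto a_{\{i_1,\dots,i_r\}}$, which is defined for increasing tuples and thus almost everywhere. By \L o\'s's theorem, the copies of these elements satisfy every $\theta_S$.
\end{proof}

Let $\theta$ be an $L$-system. A \emph{certificate} for $\theta$ is an $L$-system $\xi$ of the same depth, in variables $(x_S,p_S)$, such that $x_S$ extends the corresponding tuple of $\theta$ and $\xi_r$ has $\theta_r$ as a conjunct. Its \emph{residual} is the following system $\kappa$ in the variables $p_S$ alone:
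\[
\kappa_r\;\equiv\;\big(\forall (x_S)_{S\subsetneq[r]}\big)\Big(\bigwedge_{S\subsetneq[r]}\xi_S\;\Longrightarrow\;(\exists x_{[r]})\,\xi_r\Big).
\]
The residual says that a partial solution of $\xi$ can always be continued. We call it \emph{unbounded in $2^\Z$} if, for every $n$, it has a solution on $[n]$ with all values in $2^\Z$. Its quantifiers still range over $\R$.

\begin{lemma}\label{lem:cert}
An $L$-system $\theta$ is unbounded over $\R$ iff it has a certificate whose residual is unbounded in $2^\Z$.
\end{lemma}
\begin{proof}
Given a solution of $\kappa$ on $[n]$, choose values for the $x_S$ in order of increasing $|S|$, using $\kappa_S$ to satisfy $\xi_S$. This solves $\theta$ on $[n]$.

Conversely, let $\theta$ be unbounded. We maintain a certificate $\xi$ and a coherent solution $(b_S,q_S)$ of it, with all entries of $q_S$ in $P$. Start with $\xi=\theta$, no variables $p_S$, and the solution from Lemma~\ref{lem:coherent}. For $r=m,m-1,\dots,1$ in turn, we make $\kappa_r$ true of $q$. To do so we only add variables at levels below $r$ and add conjuncts to $\xi_{r-1}$. For $s>r$, this strengthens the hypothesis of $\kappa_s$ and leaves its conclusion unchanged, so $\kappa_s$ stays true.

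At stage $r$, use the notation of Step~2 with $n=r$. Let $\chi$ be $(\exists x_{[r]})\xi_r$ with the values $q$ substituted for the variables $p$. It is true of $(b_S)_{S\subsetneq[r]}$. Temporarily extend the tuples $x_S$ and $b_S$ at levels below $r$, coherently, so that $b_S$ enumerates all of $M_S$. For $j\in[r]$, let $\Psi_j$ be the $L$-type of $(b_S)_{S\subseteq[r]\setminus\{j\}}$ over $P\cap K_j$.

Consider a realization of $\bigcup_j\Psi_j$ in $\mathbb U$. Suppose a variable of $x_S$ and a variable of $x_{S'}$ name the same element. By~\eqref{eq:cap}, a variable of $x_{S\cap S'}$ names it too. Each of the two equations with this third variable belongs to some $\Psi_j$, so all three receive the same value. Also, a variable that names an element of $P$ receives that element. The realization therefore defines a map $g$ as in Lemma~\ref{lem:amal}, with $\mu=1$ and $\nu=r$. Since $g$ is elementary and fixes $P$, the realization satisfies $\chi$.

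By compactness, there are formulas $\psi_j\in\Psi_j$ whose conjunction implies $\chi$ in $M_{[r]}$. At each level, keep only the old variables and the finitely many new ones that have a copy in some $\psi_j$. For each $j$, rename $\psi_j$ along $[r]\setminus\{j\}\to[r-1]$, append the copies of its parameters to $q_{[r-1]}$, replace these parameters by new variables of $p_{[r-1]}$, and conjoin the result to $\xi_{r-1}$. By coherence we still have a solution. Under the values $q$, the formula $\xi_{[r]\setminus\{j\}}$ now contains $\psi_j$. Hence $\kappa_r$ holds.

At the end $\kappa_0$ holds as well, with witness $b_\emptyset$. By coherence, $q$ solves $\kappa$ on $[n]$ in $M_{[n]}$, for every $n$. Since $M_{[n]}$ is elementarily equivalent to the reals with the predicate $2^\Z$, the residual is unbounded in $2^\Z$.
\end{proof}

\subsection*{Step 4: Descending to pure order}

We first pass from powers of two to exponents. The next fact is known (compare~\cite{vdD}), and we include the short proof. A \emph{difference formula} is a Boolean combination of atoms $z_i-z_j\le c$ and $\pm z_i\le c$, with $c\in\Z$.

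\begin{lemma}\label{lem:log}
Given an $L$-formula $\gamma$, one can compute a Presburger formula that defines $\{z\in\Z^d:\R\models\gamma(2^{z_1},\dots,2^{z_d})\}$. If $L=L_{\rm lin}$, it can be taken to be a difference formula.
\end{lemma}
\begin{proof}
After eliminating quantifiers, we need the sign of a sum $\sum_{\alpha=1}^tc_\alpha2^{\ell_\alpha(z)}$, with nonzero rational $c_\alpha$ and integer linear forms $\ell_\alpha$. For $L_{\rm lin}$, each $\ell_\alpha$ is a variable or $0$. Choose $N$ with $2^N>t\max|c_\alpha/c_\beta|$. If $|\ell_\alpha-\ell_\beta|\le N$ for some $\alpha\ne\beta$, branch on the value of this difference, merge the two terms and use induction on $t$. Otherwise the term with the largest exponent determines the sign.
\end{proof}

Next we remove integrality. Let $\theta$ be a system over $(\Z,+,<)$. After eliminating quantifiers, its atoms are $\ell(x)\le c$ and $\ell(x)\equiv c\pmod\Delta$, for homogeneous integer linear forms $\ell$ and a common modulus $\Delta$. A \emph{guess} consists of
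\begin{itemize}
\item integer tuples $o_S$, of the same length as $x_S$, that depend only on $|S|$, and
\item a sign $\varepsilon(r,\ell)\in\{-,0,+\}$ for each $r$ and each form $\ell$ in an inequality of $\theta_r$.
\end{itemize}
Evaluate an inequality of $\theta_r$ with $\varepsilon(r,\ell)=\pm$ by reading $\ell$ as $\pm\infty$, and evaluate all other atoms at $o$. The guess is \emph{good} if this makes every $\theta_r$ true. Its \emph{sign system} requires, at level $r$, that each such $\ell(x)$ have sign $\varepsilon(r,\ell)$.

\begin{lemma}\label{lem:int}
The system $\theta$ is unbounded over $\Z$ iff the sign system of some good guess is unbounded over $\R$.
\end{lemma}
\begin{proof}
If the sign system has a real solution on $[n]$, it has a rational one, and by scaling an integer one $a$. Then $o+N\Delta a$ solves $\theta$ on $[n]$ for all large integers $N$.

Conversely, take a coherent solution $b$ from Lemma~\ref{lem:coherent}. For a form $\ell$ in an inequality of $\theta_r$, put $\varepsilon(r,\ell)=0$ if $\ell(b)$ is a standard integer $c_{r,\ell}$. Otherwise let $\varepsilon(r,\ell)$ be the sign of $\ell(b)$. Let $\rho_r$ be the tuple of residues of $b_{[r]}$ modulo $\Delta$. Consider the finitely many linear equations
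\[
\ell(o)=c_{r,\ell}\quad\text{whenever }\varepsilon(r,\ell)=0,\qquad\qquad o_{[r]}=\rho_r+\Delta t_r,
\]
in unknown tuples $o_{[r]}$ and $t_r$, where $o_S$ stands for $o_{[|S|]}$. By coherence, the residues of $b_S$ modulo any standard integer depend only on $|S|$. So the equations are solvable modulo every positive integer. By the Smith normal form, they are solvable in $\Z$.

The resulting guess gives each atom the truth value it has at $b$, so it is good. The family $b-o$ solves the sign system on $[n]$ in $M_{[n]}$ for each $n$. Hence the sign system is unbounded over $\R$.
\end{proof}

The descent ends with a case of Ramsey's original argument~\cite{Ramsey}.

\begin{lemma}\label{lem:order}
Unboundedness is decidable for quantifier-free systems over $(\R,0,<)$.
\end{lemma}
\begin{proof}
By translation invariance, treat $0$ as a variable of level $0$. Call a solution \emph{homogeneous} if the comparison of an entry of $x_S$ with an entry of $x_{S'}$ depends only on their positions in the tuples and on the order type of $(S\cup S',S,S')$. By Ramsey's theorem, an unbounded system has a homogeneous solution on $[3m]$.

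Conversely, such a solution gives a rule for comparing the variables on any $[n]$. The rule is a total preorder, because three variables involve at most $3m$ indices. Embedding its quotient in $\R$ solves the system on $[n]$. So it suffices to inspect the finitely many total preorders of the variables on $[3m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:general}, we must decide unboundedness for each theory. Arithmetic on $\N$, an infinite set and any finite structure are definable in $(\Z,+,<)$, so only the three arithmetics remain. Each is decidable. The bounded systems are therefore recursively enumerable (r.e.): search for an $n$ with no solution on $[n]$.

Certificates and good guesses can be enumerated. So the unbounded systems are r.e.\ in each of the following classes, in turn.
\begin{enumerate}
\item \emph{Difference systems over $\Z$.} Their sign systems only compare variables with each other and with $0$. Apply Lemmas~\ref{lem:int} and~\ref{lem:order}.
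\item \emph{$L_{\rm lin}$-systems over $\R$.} Apply Lemmas~\ref{lem:cert} and~\ref{lem:log}, and class 1.
\item \emph{Presburger systems.} Apply Lemma~\ref{lem:int} and class 2.
\item \emph{$L_{\rm fld}$-systems over $\R$.} Apply Lemmas~\ref{lem:cert} and~\ref{lem:log}, and class 3.
\end{enumerate}
Running the two searches in parallel decides unboundedness.
\end{proof}

\section{Undecidability and Independence Results}

We now examine three ways of strengthening Theorem~\ref{thm:main}, and show that each meets an obstruction.

The first is to assume only, as in~\cite{MMSV}, that $\exists^*\forall^*$ satisfiability is decidable for each theory. For incomplete theories this fails at once. The empty theory in a relational signature meets the assumption, while negated \EQ\ sentences include its $\forall^*\exists^*$ sentences, whose satisfiability is undecidable~\cite{BGG}. Completeness and full first-order decidability do not help.

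\begin{theorem}\label{thm:theory}
There is a complete decidable theory modulo which finite satisfiability of negated \EQ\ sentences is undecidable.
\end{theorem}
\begin{proof}
Take a structure with disjoint unary predicates $H_1,H_2,\dots$ and infinitely many elements outside them. Let $|H_j|$ be the number of steps, possibly infinite, that the $j$th Turing machine takes on empty input. The truth of a sentence of quantifier rank $q$ is determined effectively by the numbers $\min(q,|H_j|)$ for the predicates it mentions. So the theory is decidable. Let $\phi_j$ assert that there is an injection of the foreground into $H_j$. Then $\neg\phi_j$ is finitely satisfiable iff machine $j$ halts.
\end{proof}

The sentences in a Boolean combination share no variables. The second strengthening is to let them share first-order background variables.

\begin{theorem}\label{thm:block}
Over each of the three arithmetics, finite satisfiability is undecidable for sentences $(\exists\mathbf a)\big(\phi_1(\mathbf a)\land\neg\phi_2(\mathbf a)\big)$, where $\mathbf a$ are background variables and $\phi_1,\phi_2$ are \EQ\ formulas.
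\end{theorem}
\begin{proof}
At each finite foreground size the formulas below are first-order, so we may work in the standard model. Let $p$ be a polynomial with coefficients in $\N$, written as a sum of monomials with coefficient $1$. Let $\mathrm{Le}_p(\mathbf a)$ assert that there are unary functions $F_1,F_2,\dots$ and a cover of the foreground by sets, one for each monomial. On the set for $a_{j_1}\cdots a_{j_d}$ it requires
\[
\bigwedge_{l\le d}1\le F_l(y)\le a_{j_l}\qquad\text{and}\qquad y\ne y'\Rightarrow\bigvee_{l\le d}|F_l(y)-F_l(y')|\ge1.
\]
This is an \EQ\ formula with linear atoms. For $\mathbf a\ge0$, rounding the $F_l$ down injects this set into $\prod_l\{1,\dots,\lfloor a_{j_l}\rfloor\}$, and any injection into this product meets the requirement. So $\mathrm{Le}_p(\mathbf a)$ holds at size $n$ iff $n\le p(\lfloor\mathbf a\rfloor)$.

Given an integer polynomial $h$, write $1-h^2=p-q$, where $p$ and $q$ have coefficients in $\N$. Then $(\exists\mathbf a)(\mathbf a\ge0\land\mathrm{Le}_p\land\neg\mathrm{Le}_q)$ is finitely satisfiable iff $p>q$ at some tuple of natural numbers. This happens iff $h$ has a zero in the natural numbers, which is undecidable~\cite{Mat}.
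\end{proof}

The third is to allow foregrounds of any cardinality. This changes nothing for satisfiability of single \EQ\ sentences, but it matters under negation.

\begin{theorem}\label{thm:gch}
Over each of the three arithmetics, there are \EQ\ sentences $\phi_1,\phi_2$ such that $\phi_1\land\neg\phi_2$ has a model iff the generalized continuum hypothesis fails.
\end{theorem}
\begin{proof}
Let $\tau$ be the cardinality of the arithmetic sort. Let $\phi_1$ assert that the unordered pairs of foreground elements can be coloured by background values with no monochromatic triangle. We have $2^\tau\not\to(3)^2_\tau$ and $(2^\tau)^+\to(3)^2_\tau$~\cite{EHMR}. So $\phi_1$ holds iff the foreground has size at most $2^\tau$.

Let $\phi_2$ assert that there are a strict linear order $\prec$ on the foreground and a function $F$ with $F(y,z)\ne F(y',z)$ whenever $y\prec y'\prec z$. Such an $F$ exists iff each element has at most $\tau$ predecessors. Such an order exists iff the foreground has size at most $\tau^+$.

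Every infinite $\tau$ occurs, by the L\"owenheim--Skolem theorem. So $\phi_1\land\neg\phi_2$ has a model iff $\tau^+<2^\tau$ for some infinite $\tau$.
\end{proof}

\section{Applications}

\subsection{Erd\H{o}s--Szekeres statements in every dimension}

Let $\Phi_1,\dots,\Phi_t$ be semialgebraic predicates, with rational coefficients, on $k$-tuples of points of $\R^d$. Following~\cite{BM}, the set is \emph{Erd\H{o}s--Szekeres} if, for each $n$, every long enough sequence of points has an $n$-term subsequence on whose increasing $k$-tuples one fixed $\Phi_j$ always holds. The theorems of Erd\H{o}s and Szekeres on monotone subsequences and on convex position have this form. Question~2 in the introduction of~\cite{BM} asks whether the property is decidable.

\begin{corollary}\label{cor:es}
There is an algorithm that, given $d$ and a finite set of $d$-dimensional semialgebraic predicates, decides whether the set is Erd\H{o}s--Szekeres.
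\end{corollary}
\begin{proof}
Take the system with $d$ variables at level $1$ and the single constraint $\theta_k\equiv\bigwedge_j\neg\Phi_j(x_{\{1\}},\dots,x_{\{k\}})$. If it is unbounded, the property fails for $n=k$. Suppose it has no solution on $[n_0]$. By Ramsey's theorem, every long enough sequence has a subsequence of length $\max(n,n_0,k)$ on which each $\Phi_j$ has a constant truth value. These values cannot all be false, so the property holds. Thus the set is Erd\H{o}s--Szekeres iff the system is bounded, which is decidable by Theorems~\ref{thm:main} and~\ref{thm:general}.
\end{proof}

\subsection{An interpreted, infinite foreground}

The theorem of~\cite{MMSV} allows no theory on the foreground, because its proof shrinks that sort to a finite set. We can now allow a theory with no finite models, such as that of dense time. Here satisfiability has its ordinary meaning, over arbitrary models of the theories.

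\begin{corollary}\label{cor:dlo}
Give $\sigma_0$ a relation $<$ and the theory of dense linear orders without endpoints. With background theories as in Theorem~\ref{thm:main}, satisfiability of \EQ\ sentences that may mention $<$ is decidable.
\end{corollary}
\begin{proof}
In Step~1, take $X=\{x_1,\dots,x_e\}$ and also choose a linear order on $X$. Let each index $i\in I$ contribute one point to each of the $|X|+1$ gaps of $X$, with the points in a gap ordered by their indices. Build $\theta$ as before, evaluating the atoms with $<$ as well. A densely ordered model contains all these finite configurations, so it makes one of the systems unbounded. Conversely, by compactness an unbounded system has a solution indexed by $I=\mathbb Q$ in some models of the background theories. The resulting foreground is dense and has no endpoints. Unboundedness is decided using Lemma~\ref{lem:split}.
\end{proof}

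\section{Related Work}

The logic \EQ\ is due to Madhusudan, Mathur, Saha and Viswanathan~\cite{MMSV}, and Step~1 reuses their normalization and their separation of sorts. Ramsey~\cite{Ramsey} determined the spectra of relational $\exists^*\forall^*$ sentences. Later work extends satisfiability checking for that class to stratified sorts~\cite{ARS}, beyond stratification~\cite{ES}, and to predicates over restricted arithmetic~\cite{HVW}.

The closest results on unboundedness are those of Bukh and Matou\v{s}ek~\cite{BM}, who build on Rosenthal's thesis. In our terms, they decide semialgebraic systems with a single variable at level~$1$. With several variables at level~$1$, they treat conjunctions of equations and a multipartite variant. We know of no earlier solution for general predicates in dimension $d\ge2$, or for semialgebraic systems with variables at higher levels.

Elimination of Ramsey quantifiers in linear arithmetics~\cite{BGLZ} decides whether a definable graph has an infinite clique in the standard model. This differs from having arbitrarily large finite cliques, as Section~\ref{sec:example} illustrates. Linear programs with symmetric infinite families of constraints are studied in~\cite{GHL}, for finitely supported solutions, and linear equations over ordered data in~\cite{HL}.

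For two factors, Lemma~\ref{lem:amal} is a relative of known domination theorems over maximally complete valued fields. These are due to Haskell, Hrushovski and Macpherson~\cite{HHM} and, in the real closed case, to Ealy, Haskell and Ma\v{r}\'ikov\'a~\cite{EHM}. Mennuni~\cite{Men} uses the passage from a real closed field to its value group to classify invariant types up to domination. Our argument needs a statement for all $n$ faces at once, in the spirit of higher amalgamation in stability theory. Its proof adapts the familiar fact that a definable bijection between cuts preserves their cofinalities. The predicate $2^\Z$ on the real field goes back to van den Dries~\cite{vdD}.

\section{Conclusions and Future Work}

Over the standard arithmetics and finite foregrounds, \EQ\ remains decidable when closed under negation. Our procedure is a pair of searches, and we prove no bound on its running time. Computing spectra cannot be elementary. The sentence asserting a $2$-colouring of the $r$-subsets with no monochromatic $s$-set has a spectrum that ends just below a hypergraph Ramsey number, and these numbers grow as towers whose height increases with $r$~\cite{EHMR}. An explicit bound on the size of certificates would be a first step towards a matching upper bound. We also leave open the case of a countably infinite foreground when the backgrounds are required to be the standard structures $\Z$ and $\R$.

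\end{document}
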